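\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{The Morse index of magnetic vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\maketitle

\begin{abstract}
We count the unstable modes of the $n$-vortex of the magnetic
Ginzburg-Landau (Abelian Higgs) equations for $n \geq 2$ and coupling
$\lambda > 1$. Let $B_0$ be the magnetic field at the centre of the vortex.
We prove that the vortex is non-degenerate, with Morse index exactly
$2(n-1)$, whenever $\lambda \leq 6B_0$. This covers every degree for
$\lambda \leq 3$, and all $\lambda \leq 9 - Cn^{-1/2}$. For large $n$ the
criterion is sharp up to an exponentially small error. For every fixed
$\lambda > 1$ the index is asymptotic to
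$2n\lfloor(\sqrt{\lambda}+1)/2\rfloor$, and for all $n$ and $\lambda$ it
is comparable to $n\min(n,\sqrt{\lambda})$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the number of ways in which a magnetic vortex can be
unstable. Vortices are critical points of the Ginzburg-Landau energy
\[
  E(\psi,A) = \frac12 \int_{\R^2} \Big\{ |\nabla_A\psi|^2
  + (\nabla\times A)^2 + \frac{\lambda}{4}(|\psi|^2-1)^2 \Big\},
\]
where $\psi : \R^2 \to \C$ is the order parameter (or Higgs field),
$A : \R^2 \to \R^2$ is the vector potential, $\nabla_A = \nabla - iA$, and
$\lambda > 0$. In polar coordinates, with unit vectors $e_r$, $e_\theta$,
the {\em $n$-vortex} is the critical point of degree $n$ of the form
\begin{equation}
\label{eq:vortex}
  \psi = f(r)e^{in\theta}, \qquad A = n\frac{a(r)}{r}\,e_\theta .
\end{equation}
Complex conjugation reverses the degree, so we take $n > 0$.

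Gustafson and Sigal \cite{gs} proved a conjecture of Jaffe and Taubes
\cite{jt}: the $1$-vortex is always linearly stable, while for $n \geq 2$
the $n$-vortex is stable if $\lambda < 1$ and unstable if $\lambda > 1$.
In the stable cases this describes the non-positive spectrum of the Hessian
of $E$ completely. We study the unstable case, and assume throughout that
\[
  n \geq 2, \qquad \lambda > 1.
\]

The {\em Morse index}, $\ind(n,\lambda)$, is the largest real dimension of
a space of $H^1$ perturbations on which the Hessian at the $n$-vortex is
negative definite. The vortex is {\em non-degenerate} if the $L^2$ kernel of
the Hessian is spanned by the gauge and translational zero-modes. The
instability proof of \cite{gs}, which extends an argument of Bogomolnyi
\cite{bog}, gives
\begin{equation}
\label{eq:gslower}
  \ind(n,\lambda) \geq 2(n-1).
\end{equation}
This is the number of relative coordinates of $n$ points in the plane, so
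equality is what one expects if the only instabilities are those which
split the vortex into $1$-vortices.

Let $B_0 = B_0(n,\lambda) = (\nabla\times A)(0)$. We will see that
$1/2 < B_0 < \sqrt{\lambda}/2$. Our main result is the following.

\begin{thm}
\label{thm:main}
There are absolute constants $c, C, n_0 > 0$ such that:
\begin{enumerate}
\item (Exact index and non-degeneracy) \\
If $\lambda \leq 6B_0$, then the $n$-vortex is non-degenerate and
\[
  \ind(n,\lambda) = 2(n-1).
\]
The hypothesis holds for every $n \geq 2$ and
$1 < \lambda \leq \max(3,\, 9 - Cn^{-1/2})$.
\item (Sharpness) \\
If $n \geq n_0$ and $\lambda \geq 6B_0 + e^{-cn}$, then
$\ind(n,\lambda) > 2n$. The hypothesis holds for every $n \geq n_0$ and
$\lambda \geq 9 - cn^{-1/2}$.
\end{enumerate}
\end{thm}

The value $9$ is the first of the thresholds $9, 25, 49, \dots$ at which
the index of a large vortex jumps:

\begin{thm}
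\label{thm:landau}
Fix $\lambda > 1$ and let $J = \lfloor(\sqrt{\lambda}+1)/2\rfloor$. As
$n \to \infty$,
\[
  \ind(n,\lambda) = 2Jn + \left\{ \begin{array}{ll}
  O(\sqrt{n}) & \mbox{if $\sqrt{\lambda}$ is not an odd integer,} \\
  O(\sqrt{n\log n}) & \mbox{if $\sqrt{\lambda}$ is an odd integer.}
  \end{array} \right.
\]
\end{thm}

We also find the size of the index in the whole range of parameters.

\begin{thm}
\label{thm:all}
The following hold with absolute constants.
\begin{enumerate}
\item For all $n \geq 2$ and $\lambda > 1$,
\[
  c\,n\min(n,\sqrt{\lambda}) \leq \ind(n,\lambda)
  \leq C\,n\min(n,\sqrt{\lambda}).
\]
\item For $1 < \lambda \leq n^2$,
\[
  \ind(n,\lambda) = n\sqrt{\lambda}
  + O\big(n + \lambda^{3/4}\sqrt{n}\,\log n\big).
\]
\end{enumerate}
\end{thm}

The closest earlier result is that of Wang, Wei and Ye \cite{wwy}, who
proved that the $2$-vortex is non-degenerate and has index $2$ for all
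$\lambda > 1$. They asked whether, for $n \geq 3$, the vortex is
non-degenerate and (\ref{eq:gslower}) is an equality.
Theorem~\ref{thm:main} answers both questions positively, in every degree,
for $\lambda \leq 6B_0$. For large $n$ it answers the second for all
$\lambda$, except when $0 < \lambda - 6B_0 < e^{-cn}$. We do not determine
the exact index of a given vortex with $\lambda > 6B_0$, and the case $n=2$
shows that the criterion need not be sharp in low degree.

The spectra of vortices of low degree were computed numerically in
\cite{gh,amq}. For the equation without magnetic field, the vortices of
degrees $2$ and $3$ are non-degenerate, with indices $2$ and $6$
\cite{dlmwy}. On the stable side, the $1$-vortex is now known to be a
global minimizer in its degree \cite{m2}.

The thresholds have a simple explanation. A vortex of large degree has a
wide core in which $\psi \approx 0$ and $\nabla\times A \approx B_0 \approx
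\sqrt{\lambda}/2$. There the Hessian acts on perturbations of $\psi$ as
$-\Delta_A - \lambda/2$, whose Landau levels $(2j+1)B_0 - \lambda/2$ hold
about $n$ complex states each. The second level is non-negative precisely
when $\lambda \leq 6B_0$. The Landau-level picture of large vortices is
familiar in physics: it is used in \cite{bcgk} to count zero-modes at
critical coupling. It says nothing about moderate $n$, or about modes
living at the edge of the core, and the main point of
theorem~\ref{thm:main} is that these produce no earlier instability.

The paper is arranged as follows. Section~\ref{sec:vort} contains
estimates on the vortex profiles. The essential one is
proposition~\ref{prop:key}, which rests on a log-concavity property, and is
the only place where $\lambda \leq 6B_0$ is needed. In
section~\ref{sec:lin} we recall the gauge fixing and block decomposition of
\cite{gs}, and reduce each block to a form in two functions. In
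section~\ref{sec:exact} we write this form as a sum of squares, subject to
at most one linear condition at one point. For the second block of the
$2$-vortex, the reduced form and the use of a one-point condition appear in
\cite{wwy}, where positivity is then proved by other means.
Sections~\ref{sec:all} and~\ref{sec:large} compare the Hessian with magnetic
Schr\"odinger operators in the core, and complete the proofs.

\section{The $n$-vortex}
\label{sec:vort}

Here we recall what is known about the profiles $f$ and $a$, and then prove
the new estimates.

\subsection{The profile equations}

\begin{thm}[\cite{p,bc}; \cite{gs}, theorem 2 and proposition 1; \cite{m1}]
\label{thm:exist}
There is a unique smooth critical point of the form (\ref{eq:vortex}) with
$f, a \to 1$ at infinity. On $(0,\infty)$ one has $0 < f, a < 1$ and
$f', a' > 0$. The ratios $f/r^n$ and $a/r^2$ have positive limits at $r=0$,
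and $1-f$, $1-a$, $f'$, $a'$ decay exponentially. For $\lambda > 1$,
\[
  f' < \frac{n(1-a)}{r}f .
\]
\end{thm}

We use the notation
\[
  \rho = f^2, \quad w = \frac{1-\rho}{2}, \quad g = \frac{f'}{f}, \quad
  b = \frac{n(1-a)}{r}, \quad B = \frac{na'}{r}, \quad \beta = \frac{B}{b},
\]
and $\epsilon = \lambda - 1$. Thus $B = \nabla\times A$, $0 < g < b$, and
$rg, rb \to n$ as $r \to 0$. The Ginzburg-Landau equations become
\begin{equation}
\label{eq:ode}
\begin{gathered}
  \rho' = 2\rho g, \qquad w' = -\rho g, \qquad B' = -\rho b, \\
  (rb)' = -rB, \qquad (rg)' = r(b^2 - g^2 - \lambda w).
\end{gathered}
\end{equation}
In particular $b$ and $B$ decrease, and
\begin{equation}
\label{eq:lap}
  \Delta B = \rho(B - 2gb), \qquad \Delta w = \rho(\lambda w - g^2 - b^2).
\end{equation}

\begin{lemma}
\label{lem:basic}
We have $B > w$, and
\begin{gather}
\label{eq:B0}
  B_0 - \frac12 = \int_0^\infty \rho(b-g)\,dr, \qquad
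  \frac{\lambda}{4} - B_0^2 = 2\int_0^\infty \rho(b^2-g^2)\frac{dr}{r}, \\
\label{eq:bg}
  b^2 - g^2 \leq \lambda/2, \\
\label{eq:beta}
  \beta^2 + 2\beta/r \geq \rho .
\end{gather}
In particular, $1/2 < B_0 < \sqrt{\lambda}/2$ and $\beta \geq f - 1/r$.
\end{lemma}
{\em Proof:}
Since $(B-w)' = -\rho(b-g) < 0$, we get $B > w$ and the first identity.
Next, (\ref{eq:ode}) gives
\[
  \big(r^2\rho(b^2-g^2)\big)' = 2r^2\rho(\lambda wg - bB).
\]
The right side is at most $\frac{\lambda}{2}(r^2\rho)'$, which proves
(\ref{eq:bg}). The same formula shows that
\[
  \big(\lambda w^2 - B^2 + \rho(b^2-g^2)\big)' = -2\rho(b^2-g^2)/r ,
\]
and the second identity follows, because $\rho b^2 \to 0$ at the origin.

Finally, $k = 1 + r\beta$ satisfies $rk' = k^2 - 1 - r^2\rho$. Since $k>0$
and $r^2\rho$ increases, the right side is decreasing wherever it is
negative. If it were negative at one point, $k$ would tend to $-\infty$.
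So $k^2 \geq 1 + r^2\rho$, which is (\ref{eq:beta}). $\Box$

\begin{lemma}
\label{lem:ratio}
The ratio $h = B/w$ is non-decreasing and unbounded.
\end{lemma}
{\em Proof:}
Suppose $h$ is bounded. For large $r$ we have $\beta \geq 1/2$, so
$g < b = O(w)$. Fix $1 < p < \sqrt{\lambda}$. By (\ref{eq:lap}),
$\Delta w \geq p^2w$ for large $r$, and the maximum principle gives
$w = O(e^{-pr})$. But $\Delta B \leq B$ gives $B \geq cK_0(r)$ for
$r \geq 1$, with $K_0$ the modified Bessel function. This is a
contradiction.

Now let $Y = gB - bw$. Then
\[
  h' = \rho Y/w^2, \qquad (rY)' = rB(b^2 - g^2 - \epsilon w),
\]
and $rY \to n(B_0 - 1/2) > 0$ as $r \to 0$. Suppose $(r_1,r_2)$ is a
maximal interval on which $Y < 0$. Then $r_1 > 0$, and $r_2 < \infty$ as $h$
is unbounded, so $(rY)'(r_1) \leq 0 \leq (rY)'(r_2)$. At a zero of $Y$ we
have $g = b/h$, and hence
\[
  (rY)' = rBw\Big[\frac{b^2}{B}\Big(h - \frac1h\Big) - \epsilon\Big].
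\]
Here $1 < h(r_2) < h(r_1)$. Moreover $b^2/B$ decreases, since
\[
  \big(\log(b^2/B)\big)' = -2\beta - 2/r + \rho/\beta \leq -\beta
\]
by (\ref{eq:beta}). So the bracket is strictly smaller at $r_2$ than at
$r_1$, a contradiction. $\Box$

\subsection{A concavity property}

Define
\[
  M = \lambda w - B .
\]
We have $M(0) = \lambda/2 - B_0 > 0$, and $M/B = \lambda/h - 1$ is
non-increasing with limit $-1$. So $\{M > 0\}$ is a bounded interval
$[0,r_0)$. Since $h \geq h(0) = 2B_0$ and $6B_0 < 3\sqrt{\lambda}$,
\begin{equation}
\label{eq:hyp}
  \lambda \leq 6B_0 \quad \Longrightarrow \quad
  M \leq 2B \;\; \mbox{ and } \;\; \lambda < 9 .
\end{equation}

\begin{prop}
\label{prop:concave}
If $\lambda \leq 6B_0$, then $\Delta\log M \leq 0$ on $(0,r_0)$.
\end{prop}
{\em Proof:}
Set
\[
  j = \lambda g - b, \qquad l = \lambda b - g > 0, \qquad
  Z = -\frac{M'}{M} = \frac{\rho j}{M}.
\]
As $M/B$ is non-increasing,
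\begin{equation}
\label{eq:ZB}
  ZB \geq \rho b \quad \mbox{ on } (0,r_0).
\end{equation}
In particular $Z$ and $j$ are positive there. We must show
$(rZ)' \geq 0$. By (\ref{eq:lap}), $\Delta M = \rho P$, where
\begin{equation}
\label{eq:P}
  P = \lambda M + \epsilon B - gj - bl
    = \lambda(\lambda w + g^2 - b^2) - B - 2gj .
\end{equation}
Therefore
\[
  r(rZ)' = (rZ)^2 - r^2\rho P/M .
\]
Suppose $(rZ)' < 0$ somewhere. Since $\log M \to -\infty$ at $r_0$, the
function $rZ$ is unbounded near $r_0$, and so it has a local minimum in
$(0,r_0)$. At that point $\rho P/M = Z^2$ and $(r^2\rho P/M)' \leq 0$.
That is,
\[
  P = Zj, \qquad S := P' + (2/r + 2g + Z)P \leq 0 .
\]
We will show that $P = Zj$ forces $S > 0$.

Differentiate the first expression in (\ref{eq:P}), using
$(gj+bl)' = 2jg' + 2lb'$ and (\ref{eq:ode}). This gives
\[
  P' + \frac2r P = 2lB - \epsilon\rho b - \lambda\rho j
  + 2j(\lambda w + g^2 - b^2) + \frac2r(\lambda M + \epsilon B).
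\]
With $P = Zj$, $\rho j = ZM$ and the second expression in (\ref{eq:P}),
\[
  S = 2lB - \epsilon\rho b - \lambda ZM
  + \frac{2j}{\lambda}(B + Zj + 2gj) + (2g+Z)Zj
  + \frac2r(\lambda M + \epsilon B).
\]
The first expression in (\ref{eq:P}) now reads
$\lambda M = bl + gj + Zj - \epsilon B$. Substituting this in the term
$\lambda ZM$, we get
\begin{equation}
\label{eq:S1}
\begin{split}
  S = {} & l(2B - Zb) + \epsilon(ZB - \rho b) + gZj \\
  & + \frac{2j}{\lambda}(B + Zj + 2gj) + \frac2r(\lambda M + \epsilon B).
\end{split}
\end{equation}
If instead we use it to eliminate $l$ from $2lB = 2\beta\,bl$, we get
\begin{equation}
\label{eq:S2}
  S = \epsilon b\Big(2\beta^2 + \frac{2\beta}{r} - \rho\Big) + MH
  + 2gZj + \frac{2j^2}{\lambda}(Z + 2g - \beta),
\end{equation}
where
\[
  H = (2\beta - Z)(\lambda - z^2) + 2\lambda/r, \qquad z = Z/f .
\]

If $Z \leq 2\beta$, then (\ref{eq:S1}) and (\ref{eq:ZB}) give $S > 0$.

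Let $Z > 2\beta$. Then (\ref{eq:S2}) and (\ref{eq:beta}) give
$S > \epsilon\beta B + MH$. If $z^2 \geq \lambda$, then $H > 0$. If
$z^2 < \lambda$, then $\beta \geq f - 1/r$ implies
\[
  H \geq -f(z-2)(\lambda - z^2) + 2z^2/r ,
\]
which is positive for $z \leq 2$. There remains the case
$2 < z < \sqrt{\lambda} < 3$. Here $\epsilon > 3$, and
\[
  (z-2)(\lambda - z^2) \leq (z-2)(3-z)(3+z) \leq 3/2 .
\]
So $H \geq -\frac32 f + 8/r \geq -\frac32\beta$. Since $M \leq 2B$ by
(\ref{eq:hyp}), we obtain $S > (\epsilon - 3)\beta B > 0$. $\Box$

\subsection{The main estimate on the profiles}

We pass to the variable $t = \log r$, and write a dot for $d/dt$. Put
\[
  y = rb, \qquad \delta = r(b-g) > 0, \qquad \mu = r^2M, \qquad
  N(t) = \int_{-\infty}^t \rho\delta .
\]
By (\ref{eq:ode}),
\begin{equation}
\label{eq:odet}
  \dot y = -r^2B, \quad \dot\rho = 2(y-\delta)\rho, \quad
  \dot\delta = \mu - 2y\delta + \delta^2, \quad
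  (\rho\delta)^{\textstyle\cdot} = \rho(\mu - \delta^2).
\end{equation}
Integrating the last equation from $-\infty$ shows first that
$\delta = O(r^2)$ as $r \to 0$, and then that
\begin{equation}
\label{eq:origin}
  \rho\delta/r^{2n+2} \mbox{ has a positive limit as } r \to 0 .
\end{equation}

\begin{prop}
\label{prop:key}
If $\lambda \leq 6B_0$, then $\mu N \leq \rho\delta^2$ for all $t$.
\end{prop}
{\em Proof:}
Only the half-line $t < \log r_0$, where $\mu > 0$, needs attention. There
we set
\[
  K = \frac{\rho\delta^2}{\mu}, \qquad
  e = 2y + \frac{\dot\mu}{\mu} - \frac{\mu}{\delta}.
\]
(This is a Darboux transformation, which removes one Landau level.)
From (\ref{eq:odet}),
\[
  \dot K = \Big(\frac{\mu}{\delta} - e\Big)K = \rho\delta - eK, \qquad
  \dot e = \mu - 2r^2B + \frac{d^2}{dt^2}\log\mu - \frac{\mu}{\delta}e .
\]
So $F = N - K$ satisfies $\dot F = eK$ and
\[
  \ddot F = K\big[r^2(M - 2B + \Delta\log M) - e^2\big] \leq 0,
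\]
by (\ref{eq:hyp}) and proposition~\ref{prop:concave}. By
(\ref{eq:origin}), $F \to 0$ as $t \to -\infty$. A concave function with a
finite limit at $-\infty$ is non-increasing, so $F \leq 0$. $\Box$

\section{The linearized operator}
\label{sec:lin}

This section sets up the Hessian and reduces its blocks to one-dimensional
forms.

\subsection{The Hessian and gauge fixing}

For a perturbation $u = (\xi,\alpha) \in H^1(\R^2;\C\oplus\R^2)$ of the
$n$-vortex, the Hessian form is
\begin{equation}
\label{eq:Q}
\begin{split}
  Q(u) = \int \Big\{ & |\nabla_A\xi - i\alpha\psi|^2
  - 2\alpha\cdot\Im(\bar\xi\nabla_A\psi) + (\nabla\times\alpha)^2 \\
  & + \lambda(\Re\,\bar\psi\xi)^2 - \lambda w|\xi|^2 \Big\}.
\end{split}
\end{equation}
It is unchanged if a gauge mode $(i\gamma\psi,\nabla\gamma)$ is added to
$u$. Orthogonality to the gauge modes is the condition
\[
  Gu := \Im(\bar\psi\xi) - \nabla\cdot\alpha = 0 .
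\]
Following \cite{gs}, let $\tilde Q(u) = Q(u) + \|Gu\|^2$, where
$\|\cdot\|$ is the $L^2$ norm. Integration by parts gives
\begin{equation}
\label{eq:Qt}
\begin{split}
  \tilde Q(u) = \int \Big\{ & |\nabla_A\xi|^2 - \lambda w|\xi|^2
  + \lambda(\Re\,\bar\psi\xi)^2 + (\Im\,\bar\psi\xi)^2 \\
  & - 4\alpha\cdot\Im(\bar\xi\nabla_A\psi)
  + |\nabla\alpha|^2 + \rho|\alpha|^2 \Big\}.
\end{split}
\end{equation}
The associated self-adjoint operator $\tilde L$ has essential spectrum
$[1,\infty)$. Solving $(-\Delta+\rho)\gamma = Gu$ splits any $u$ into a
gauge mode and an element of $\ker G$. This splitting reduces $\tilde L$,
which is positive on the gauge modes. Hence $\ind(n,\lambda)$ is the number
of negative eigenvalues of $\tilde L$. Non-degeneracy means that
$\ker\tilde L$ is spanned by the translational modes
\[
  T_1 = \big((\nabla_A\psi)_1,\,(0,B)\big), \qquad
  T_2 = \big((\nabla_A\psi)_2,\,(-B,0)\big).
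\]

The space ${\cal D}$ of smooth perturbations with compact support in
$\R^2\setminus\{0\}$ is dense in $H^1$. Away from the origin we write
\[
  \xi = (\sigma + i\phi)\psi, \qquad v = \nabla\phi - \alpha,
\]
with $\sigma$, $\phi$ real. For $u \in {\cal D}$, gauge invariance gives
$Q(u) = Q(\sigma\psi,-v)$. Using
$\nabla_A\psi = (ge_r + ibe_\theta)\psi$ and
$\Delta f = (b^2 - \lambda w)f$ in (\ref{eq:Q}), we find
\begin{equation}
\label{eq:polar}
  Q(u) = \int \Big\{ \rho\big[\,|\nabla\sigma|^2 + \lambda\rho\sigma^2
  + |v|^2 + 4b\sigma v_\theta\big] + (\nabla\times v)^2 \Big\}.
\end{equation}

\subsection{Block decomposition}

For $m \geq 0$, let $X_m$ consist of the perturbations for which $\sigma$,
$\phi$, $\alpha_r$, $\alpha_\theta$ are, at each radius, linear combinations
of $\cos m\theta$ and $\sin m\theta$. For $m \geq 1$ we have
$X_m = X_m^+ \oplus X_m^-$. In $X_m^+$, the functions $\sigma$,
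$\alpha_\theta$ are multiples of $\cos m\theta$, and $\phi$, $\alpha_r$ are
multiples of $\sin m\theta$. The space $X_m^-$ is obtained from $X_m^+$ by a
rotation through $\pi/(2m)$. By rotation and reflection symmetry, all these
spaces reduce $\tilde L$, and its restrictions to $X_m^+$ and $X_m^-$ are
equivalent. They are the operator $L_m^{(n)}$ of \cite{gs}. Note that
$T_1 \in X_1^+$ and $T_2 \in X_1^-$.

\begin{prop}[\cite{gs}, proposition 7 and section 7]
\label{prop:gs}
The operator $\tilde L$ is strictly positive on $X_0$. For $\lambda > 1$ it
has a negative eigenvalue in $X_m^\pm$ for each $2 \leq m \leq n$.
\end{prop}

For $u \in {\cal D}\cap X_m^+$, $m \geq 1$, define functions $\sigma$,
$\tau$, $\nu$ of $t$ by
\[
  \sigma = \sigma(t)\cos m\theta, \qquad
  rv_\theta = -\tau(t)\cos m\theta, \qquad rv_r = \nu(t)\sin m\theta .
\]
Then (\ref{eq:polar}) becomes
\begin{equation}
\label{eq:block}
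  \frac{Q(u)}{\pi} = \int \Big\{ \rho\big[\dot\sigma^2
  + (m^2 + \lambda r^2\rho)\sigma^2 + \tau^2 + \nu^2 - 4y\sigma\tau\big]
  + \frac{(\dot\tau + m\nu)^2}{r^2} \Big\}\,dt .
\end{equation}
Let
\[
  \Omega = m^2 + r^2\rho ,
\]
and note that $\dot\Omega > 0$. Minimizing pointwise over $\nu$, we get
\begin{equation}
\label{eq:reduce}
  Q^\circ(u) := Q(u) - \epsilon\|\Re\,\bar\psi\xi\|^2
  \geq \pi\,q_m(\sigma,\tau),
\end{equation}
where
\begin{equation}
\label{eq:qm}
  q_m(\sigma,\tau) = \int \rho\Big[\dot\sigma^2
  + \frac{\dot\tau^2}{\Omega} + \Omega\sigma^2 + \tau^2
  - 4y\sigma\tau\Big]\,dt .
\end{equation}

\section{The index for $\lambda \leq 6B_0$}
\label{sec:exact}

In this section we assume $\lambda \leq 6B_0$, and prove that the vortex is
non-degenerate with index $2(n-1)$.

\subsection{A sum of squares}

Define
\[
  \kappa = \frac{\rho\delta}{2N} > 0, \qquad
  \Gamma = 2\delta\kappa - \mu, \qquad D = \Omega - \kappa^2 .
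\]
Proposition~\ref{prop:key} says exactly that $\Gamma \geq 0$. By
(\ref{eq:odet}),
\begin{equation}
\label{eq:kappa}
  \delta\dot\kappa = -\kappa(\delta^2 + \Gamma) < 0,
\end{equation}
and by (\ref{eq:origin}), $\kappa \to n+1$ as $t \to -\infty$. So
$\dot D > 0$, and $D$ increases from $m^2 - (n+1)^2$ to $+\infty$. If
$m \geq n+1$, then $D$ is positive. If $1 \leq m \leq n$, then $D$ has
exactly one zero $t_m$, which is simple.

\begin{prop}
\label{prop:squares}
Let $\sigma, \tau \in C_c^\infty(\R)$ and $m \geq 1$. If $m \leq n$, suppose
that $\kappa\sigma + \tau$ vanishes at $t_m$. Then
$q_m(\sigma,\tau) \geq 0$.
\end{prop}
{\em Proof:}
Put $e_1 = \dot\sigma + \tau$ and $e_2 = \dot\tau + \Omega\sigma$.
Integrating $2\rho(\sigma\tau)^{\textstyle\cdot}$ by parts gives
\begin{equation}
\label{eq:bog}
  q_m = \int \rho\Big[e_1^2 + \frac{e_2^2}{\Omega}
  - 4\delta\sigma\tau\Big]\,dt .
\end{equation}
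Let $U = \kappa\sigma + \tau$ and $z = U/D$. By hypothesis, $z$ is smooth
and compactly supported. By (\ref{eq:odet}),
\[
  I := \frac1\rho\,\frac{d}{dt}\big[\rho\delta(\sigma^2 + Dz^2)\big]
  = (\mu - \delta^2)(\sigma^2 + Dz^2) + 2\delta\sigma\dot\sigma
  + 2\delta z\dot U - \delta z^2\dot D .
\]
We substitute
\begin{gather*}
  \mu = 2\delta\kappa - \Gamma, \qquad
  \dot\sigma = e_1 + \kappa\sigma - Dz, \qquad
  \dot D = \dot\Omega - 2\kappa\dot\kappa, \\
  \dot U = \kappa e_1 + e_2 + \dot\kappa\sigma - D(\sigma + \kappa z),
\end{gather*}
and eliminate $\dot\kappa$ by (\ref{eq:kappa}). The coefficient of
$\delta^2 + \Gamma$ is then
\[
  -(\sigma^2 + Dz^2 + 2\kappa\sigma z + 2\kappa^2z^2)
  = -(\sigma + \kappa z)^2 - \Omega z^2 .
\]
The other terms free of $e_1$, $e_2$ and $\dot\Omega$ add up to
$4\delta\kappa\sigma^2 - 4\delta D\sigma z = -4\delta\sigma\tau$. Thus
\[
  I = 2\delta(\sigma + \kappa z)e_1 + 2\delta ze_2 - 4\delta\sigma\tau
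  - (\delta^2 + \Gamma)\big[(\sigma + \kappa z)^2 + \Omega z^2\big]
  - \delta\dot\Omega z^2 .
\]
Subtracting $\int\rho I\,dt = 0$ from (\ref{eq:bog}), we arrive at
\[
\begin{split}
  q_m = \int \rho\Big\{ & \big[e_1 - \delta(\sigma + \kappa z)\big]^2
  + \frac{(e_2 - \delta\Omega z)^2}{\Omega} \\
  & + \Gamma\big[(\sigma + \kappa z)^2 + \Omega z^2\big]
  + \delta\dot\Omega z^2 \Big\}\,dt ,
\end{split}
\]
in which every term is non-negative. $\Box$

\subsection{Counting the non-positive eigenvalues}
\label{subsec:count}

For $m \geq 1$, let ${\cal V}_m$ be the span of the eigenfunctions of
$\tilde L$ in $X_m^+$ with eigenvalue $\leq 0$.

\begin{lemma}
\label{lem:strict}
The form $Q^\circ$ is negative definite on ${\cal V}_m$.
\end{lemma}
{\em Proof:}
For $u \in {\cal V}_m$,
\[
  Q^\circ(u) = \tilde Q(u) - \|Gu\|^2 - \epsilon\|\Re\,\bar\psi\xi\|^2
  \leq 0 .
\]
If equality holds, then $\tilde Lu = 0$, $Gu = 0$ and $\sigma = 0$. So $u$
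is a smooth zero-mode of $Q$, and for $r > 0$ it satisfies the
Euler-Lagrange equations of (\ref{eq:block}). The equation for $\sigma$
gives $\tau = 0$, and the equation for $\nu$ then gives $\nu = 0$. Hence
$u = (i\phi\psi,\nabla\phi)$. Since $\nabla\phi = \alpha$ is locally
bounded and $u \in L^2$, we have $\phi \in H^1(\R^2)$. The condition
$Gu = 0$ reads $(-\Delta + \rho)\phi = 0$, so $u = 0$. $\Box$

\medskip

By density, $Q^\circ$ is also negative definite on a subspace of
${\cal D}\cap X_m^+$ of the same dimension as ${\cal V}_m$. So
(\ref{eq:reduce}) and proposition~\ref{prop:squares} give
\[
  \dim{\cal V}_m \leq 1 \quad (1 \leq m \leq n), \qquad
  {\cal V}_m = \{0\} \quad (m > n).
\]
It follows that ${\cal V}_1$ is spanned by $T_1$. By
proposition~\ref{prop:gs}, each of ${\cal V}_2,\dots,{\cal V}_n$ is spanned
by an eigenfunction with negative eigenvalue, and $X_0$ contributes nothing.
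Taking account of the spaces $X_m^-$, we conclude that
$\ker\tilde L = \operatorname{span}\{T_1,T_2\}$ and
$\ind(n,\lambda) = 2(n-1)$.

This proves the first assertion of theorem~\ref{thm:main}. As $B_0 > 1/2$,
it applies for all $\lambda \leq 3$. The statements involving large $n$
are proved in section~\ref{subsec:end}.

\section{The size of the index for all $n$ and $\lambda$}
\label{sec:all}

Here we prove the first part of theorem~\ref{thm:all}. From now on
$s = \sqrt{\lambda}$, the letters $c$, $C$ denote positive absolute
constants unless stated otherwise, and $\asymp$ means comparability up to
such constants.

\subsection{The radius of the core}

Since $b$ decreases from $\infty$ to $0$ and $\rho$ increases, there is a
unique $R > 0$ with
\[
  4b(R)^2 = \lambda\rho(R).
\]

\begin{lemma}
\label{lem:R}
We have $\rho(R) \geq 1/16$, and $B \geq cs\min(1,R)$ on $[0,R]$. Moreover
\[
  n \asymp s(R + R^2), \qquad \lambda R^2 \asymp n\min(n,s).
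\]
\end{lemma}
{\em Proof:}
Suppose $\rho(R) < 1/16$, so that $b(R)^2 < \lambda/64$. On the interval
$[R,\,R + 1/(2b(R))]$ we have $g < b(R)$, hence $\rho < 3\rho(R) < 1/4$, and
hence $(rg)' \leq -R\lambda/3$ by (\ref{eq:ode}). As $g$ stays positive,
$b(R) > g(R) \geq \lambda/(6b(R))$, a contradiction.

Thus $s/8 \leq b(R) \leq s/2$. By (\ref{eq:beta}),
$\beta(R) \geq c\min(1,R)$, which gives the bound on the decreasing function
$B$. We also have $B < s/2$ and
\begin{equation}
\label{eq:flux}
  n = Rb(R) + \int_0^R B\,r\,dr ,
\end{equation}
so $n \asymp s(R+R^2)$. The last statement follows by treating $R \leq 1$
and $R \geq 1$ separately. $\Box$

\subsection{The upper bound}

We need two general facts. First, suppose that $W > 0$ satisfies
\begin{equation}
\label{eq:W}
  \int |\nabla\alpha|^2 + \rho|\alpha|^2 \geq \int W|\alpha|^2
  \quad \mbox{ for all } \alpha \in H^1 .
\end{equation}
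Since $g < b$, we have $|\Im(\bar\xi\nabla_A\psi)| \leq bf|\xi|$. Completing
the square in (\ref{eq:Qt}) then gives
\begin{equation}
\label{eq:scalar}
  \tilde Q(u) \geq \int |\nabla_A\xi|^2 - V|\xi|^2, \qquad
  V = \lambda w - \rho + \frac{4\rho b^2}{W}.
\end{equation}
Second, on a bounded open set ${\cal O}$, the Dirichlet operator $-\Delta_A$
satisfies
\begin{equation}
\label{eq:weyl}
  \#\{\mbox{eigenvalues} \leq \Lambda\} \leq C\Lambda|{\cal O}| .
\end{equation}
Indeed, by the diamagnetic inequality (see \cite{ahs}) the trace of
$\exp(\Delta_A/\Lambda)$ is at most $\Lambda|{\cal O}|/(4\pi)$.

Since $y < n$, the integrand of (\ref{eq:qm}) is non-negative for
$m \geq 2n$. So the negative spectral subspace of $\tilde L$ lies in
$\bigoplus_{m<2n}X_m$. Imposing at most $16n$ linear conditions on this
subspace, we can arrange that $u = 0$ on the circle $r = R$. Such a $u$ is
the sum of an inner and an outer part. The outer part has
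$\tilde Q \geq Q \geq 0$, by (\ref{eq:polar}), because
$4b^2 \leq \lambda\rho$ for $r \geq R$.

For the inner part we use (\ref{eq:scalar}). Inequality (\ref{eq:W}) holds
with $W = \rho$. It also holds with $W = 2\rho gb/B$, since $B > 0$ and
$(-\Delta+\rho)B = 2\rho gb$. Take for $W$ the mean of these two. Where
$b \leq s$, we get $4\rho b^2/W \leq 8\lambda$. Where $b > s$, we have
$g \geq b/\sqrt2$ by (\ref{eq:bg}), and so
$4\rho b^2/W \leq 4\sqrt2\,B \leq 8\lambda$. Hence $V \leq 9\lambda$, and
(\ref{eq:weyl}) for the disc $r < R$ gives
\[
  \ind(n,\lambda) \leq 16n + C\lambda R^2 \leq Cn\min(n,s).
\]

\subsection{The lower bound}

By (\ref{eq:gslower}) we may assume that $\min(n,s)$ is large, and in
particular that $s \geq 10$. From (\ref{eq:Q}),
\begin{equation}
\label{eq:trial}
  Q(\xi,0) \leq \int |\nabla_A\xi|^2 - \frac{\lambda}{2}(1 - 3\rho)|\xi|^2 .
\end{equation}
We have $rb \geq n - sr^2/4$. So by lemma~\ref{lem:R} there is an absolute
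constant $c_1 > 0$ such that $b \geq n/(2r) \geq s$ for $r \leq c_1R$. There
$g \geq b/\sqrt2 \geq 1/(2r)$, and hence $\rho \leq r/(c_1R)$. Thus
$\rho \leq 1/6$ in the disc $r < c_1R/6$.

This disc contains at least $c\lambda R^2$ disjoint discs of radius $10/s$.
Since $B < s/2$, each of them carries a gauge in which $|A| \leq 5/2$. The
first zero of the Bessel function $J_0$ is less than $2.41$, so the lowest
Dirichlet eigenvalue of $-\Delta_A$ on each small disc is at most
$(0.241s + 5/2)^2 < \lambda/4$. By (\ref{eq:trial}), each small disc
supports a perturbation with $Q < 0$. Therefore
$\ind(n,\lambda) \geq c\lambda R^2 \geq cn\min(n,s)$, and the first part of
theorem~\ref{thm:all} is proved. $\Box$

\section{Vortices of large degree}
\label{sec:large}

We now take $R$ large, which is the same as taking $n/s$ large. Then
$R \asymp \sqrt{n/s}$.

\subsection{The field in the core}

Let $A_0 = \frac12B_0\,r\,e_\theta$ be the potential of the constant field
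$B_0$.

\begin{lemma}
\label{lem:core}
There are absolute constants $L_0$, $R_0$ such that for $R \geq R_0$:
\begin{enumerate}
\item $f + fb + |A - A_0| \leq C\lambda^{-1}e^{-c(R-r)^2}$ for
$r \leq R - L_0$;
\item $b \leq Cs$ for $r \geq R - L_0$, and $b + w \leq Cse^{-c(r-R)}$ for
$r \geq R$;
\item $s/2 - B_0 \leq Cs/R \leq s/4$ and $|n - B_0R^2/2| \leq CsR$.
\end{enumerate}
If $\lambda$ lies in a compact subset of $(1,\infty)$ and $n$ is large,
then also
\begin{equation}
\label{eq:gap}
  s/2 - B_0 \geq c'/\sqrt{n},
\end{equation}
with $c' > 0$ depending on the subset.
\end{lemma}
{\em Proof:}
Since $-b' \geq B \geq cs$ on $(0,R]$, we have $b \geq cs(R-r)$ there.
Choose $L_0 \geq 1$ so that $b \geq 2s$ for $r \leq R - L_0/2$. In this
region $g \geq b/2$ by (\ref{eq:bg}). Integrating $g = (\log f)'$ gives
\[
  f \leq e^{-cs(R-r)^2} \quad \mbox{ for } r \leq R - L_0 .
\]
For $R/2 \leq r \leq R$, the equation $(rb)' = -rB$ gives
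$b \leq s(1 + R - r)$. For $r \leq R/2$ it gives $rb \geq csR^2 \geq 4$. As
$\beta \leq 1/4$ there,
\[
  (\log fb)' = g - \beta - 1/r \geq 0 \quad \mbox{ on } (0,R/2].
\]
Together these bounds show that $fb \leq Ce^{-cs(R-r)^2}$ for
$r \leq R-L_0$. The same bound follows for $B_0 - B = \int_0^r\rho b$, and
for $|A - A_0| \leq \int_0^r(B_0 - B)$. The factor $s$ in the exponent
absorbs any power of $\lambda$, so the first statement holds.

For $r \geq R$, (\ref{eq:beta}) gives $-b'/b \geq \beta \geq c$. Also
$w = \int_r^\infty\rho g \leq \int_r^\infty b$. This proves the second
statement.

In the second integral of (\ref{eq:B0}), the region $r \geq R/2$ contributes
at most $(2/R)\int\rho b^2 \leq C\lambda/R$. On $r \leq R/2$ the integrand
is at most $C\lambda\rho b/R^2$, by (\ref{eq:bg}) and $rb \geq cR^2$. Hence
$\lambda/4 - B_0^2 \leq C\lambda/R$. The estimate on $n$ follows from
(\ref{eq:flux}) and $\int_0^R(B_0 - B) \leq Cs$.

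Finally, let $\lambda$ lie in a compact subset of $(1,\infty)$. For large
$n$, the integral $\int\rho(b-g) = B_0 - 1/2$ is bounded below. By the first
two statements, at least half of it comes from an interval $|r - R| \leq L$
with $L$ independent of $n$. By the Schwarz inequality, the integral of
$\rho(b-g)^2$ over this interval is bounded below too. As
$b^2 - g^2 \geq (b-g)^2$, the second identity in (\ref{eq:B0}) gives
(\ref{eq:gap}). $\Box$

\subsection{Counting Landau states}

On functions $u(r)e^{i\ell\theta}$, $\ell \in {\bf Z}$, the operator
$-\Delta_{A_0}$ in $\R^2$ acts as
\[
  -\Delta_r + V_\ell, \qquad V_\ell = (\ell/r - B_0r/2)^2 .
\]
Its spectrum in this sector consists of the simple eigenvalues $(2j+1)B_0$,
$j \geq \max(0,-\ell)$. The eigenfunctions are polynomials times
$e^{-B_0r^2/4}$.

\begin{prop}
\label{prop:count}
There are absolute constants $L_1, c_2, C_2 > 0$ with the following
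property. Let $L_1 \leq L \leq R/4$, and let $0 \leq J \leq 3s$ be an
integer.
\begin{enumerate}
\item If $(2J-1)B_0 + C_2e^{-c_2L^2} \leq \lambda/2$, then
\[
  \ind(n,\lambda) \geq JB_0(R - 2L)^2 \geq 2Jn - C\lambda RL .
\]
\item If $(2J+1)B_0 \geq \lambda/2 + C_2L^{-2}$ and
$L \geq L_1(1 + \log\lambda)$, then
\[
  \ind(n,\lambda) \leq 2Jn + C\lambda RL .
\]
\end{enumerate}
\end{prop}
{\em Proof:}
We take $L_1$ so large that lemma~\ref{lem:core} applies. In particular
$B_0 \geq s/4$.

1. For $\ell \geq 0$ put $r_\ell = \sqrt{2\ell/B_0}$, so that
$V_\ell \geq B_0^2(r - r_\ell)_+^2/4$. Let $u$ be an eigenfunction in this
sector with eigenvalue $\Lambda \leq \lambda/2$. We apply Agmon's identity
\cite{ag},
\[
  \int |\partial_r(e^\Phi u)|^2
  + (V_\ell - \Phi'^2 - \Lambda)e^{2\Phi}|u|^2 = 0,
\]
with $\Phi = B_0(r - r_\ell - 8)_+^2/16$. For $r \geq r_\ell + 8$ we have
$V_\ell \geq \lambda$ and $\Phi'^2 \leq V_\ell/16$. Therefore
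\begin{equation}
\label{eq:agmon}
  \int_{r > r_\ell + 8} e^{2\Phi}|u|^2 \leq 2\|u\|^2 .
\end{equation}

Let ${\cal S}$ be the complex span of the eigenfunctions with
$0 \leq j < J$, $\ell \geq 0$ and $r_\ell \leq R - 2L$. Its real dimension
is at least $JB_0(R-2L)^2$. Different sectors are orthogonal on every
circle, and each contains at most $3s$ of these eigenfunctions. So by
(\ref{eq:agmon}), every $u \in {\cal S}$ satisfies
\[
  \|u\|_{L^2(r > R-L-1)} \leq C\eta\|u\|, \qquad
  \eta = \lambda^{-1}e^{-cL^2}.
\]
Let $\zeta$ be a radial cut-off equal to $1$ for $r \leq R-L-1$ and to $0$
for $r \geq R-L$. By lemma~\ref{lem:core}, $\rho + |A - A_0| \leq C\eta$ on
its support. Hence, for $J \geq 1$,
\[
  \|\nabla_A(\zeta u)\| \leq \big(\sqrt{(2J-1)B_0} + C\eta\big)\|u\|,
  \qquad \|\zeta u\| \geq (1 - C\eta)\|u\| .
\]
Now (\ref{eq:trial}) gives
\[
  Q(\zeta u,0) \leq \big((2J-1)B_0 - \lambda/2 + C\lambda\eta\big)\|u\|^2 .
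\]
This is negative for $u \neq 0$, with a suitable choice of $c_2$ and $C_2$.
So $\ind(n,\lambda) \geq JB_0(R-2L)^2$. The second inequality follows from
the third statement of lemma~\ref{lem:core}.

2. Apply Hardy's inequality in the disc $r < R+1$,
\[
  \int |\nabla\chi|^2 \geq \frac14\int\frac{|\chi|^2}{(R+1-r)^2}
  \qquad (\chi \in H^1_0),
\]
to $\alpha$ cut off between $R$ and $R+1$. Since $\rho \geq 1/16$ for
$r \geq R$, we find that (\ref{eq:W}) holds with
$W = c\,(1 + (R-r)_+)^{-2}$. By lemma~\ref{lem:core}, the potential in
(\ref{eq:scalar}) then satisfies $V \leq C\lambda$ everywhere, and
\[
  V \leq \lambda/2 + Ce^{-cL^2} \;\; \mbox{ for } r \leq R-L, \qquad
  V \leq -1/2 \;\; \mbox{ for } r \geq R+L .
\]
The last bound uses $L \geq L_1(1 + \log\lambda)$.

Take a partition of unity $\zeta_1^2 + \zeta_2^2 + \zeta_3^2 = 1$, with
$|\nabla\zeta_i| \leq C/L$, subordinate to the regions $r < R-L$,
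$|r - R| < 2L$ and $r > R+L$. The IMS formula (see \cite{cfks}) gives
\[
  \tilde Q(u) \geq \sum_{i=1}^3 \int |\nabla_A(\zeta_i\xi)|^2
  - (V + CL^{-2})|\zeta_i\xi|^2 .
\]
So $\ind(n,\lambda)$ is at most twice the sum of the complex indices of the
three Dirichlet forms on the right. The third form is non-negative. The
second has index at most $C\lambda RL$, by (\ref{eq:weyl}).

If the first form is negative on a function $\chi$, then the bound on
$A - A_0$ gives
\[
  \|\nabla_{A_0}\chi\|^2 < \Lambda\|\chi\|^2, \qquad
  \Lambda = \lambda/2 + C_2L^{-2} \leq \min\big(\lambda,\,(2J+1)B_0\big).
\]
We therefore count the Dirichlet eigenvalues of $-\Delta_{A_0}$ in $r < R$
below $\Lambda$. By comparison with the whole plane, there are at most $J$
in each sector, and none if $\ell \leq -J$. There are also none if
$\ell \geq B_0R^2/2 + sR$, for then $V_\ell \geq \lambda$ on $r < R$. The
total is at most $J(n + CsR) \leq Jn + C\lambda R$. $\Box$

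\subsection{Completion of the proofs}
\label{subsec:end}

{\em Completion of the proof of theorem~\ref{thm:main}:}
For $3 \leq \lambda \leq 9$,
\begin{equation}
\label{eq:nine}
  \frac{9-\lambda}{3} \leq 3s - \lambda = \frac{s(9-\lambda)}{3+s}
  \leq \frac{9-\lambda}{2}.
\end{equation}
In this range, lemma~\ref{lem:core} gives $6B_0 \geq 3s - C_3/\sqrt{n}$ for
large $n$, with $C_3$ absolute. So $\lambda \leq 6B_0$ if
$\lambda \leq 9 - 3C_3/\sqrt{n}$. The remaining values of $n$ are covered by
the case $\lambda \leq 3$, after enlarging the constant. Together with
section~\ref{subsec:count}, this proves the first part.

For the second part, the first part of theorem~\ref{thm:all} provides an
absolute constant $\lambda_1$ such that $\ind(n,\lambda) > 2n$ for
$\lambda \geq \lambda_1$ and $n$ large. Let then
$6B_0 + e^{-cn} \leq \lambda \leq \lambda_1$, so that $R \asymp \sqrt{n}$.
If $c$ is small and $n$ is large, the first part of
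proposition~\ref{prop:count} applies with $J = 2$ and $L = R/10$. It gives
\[
  \ind(n,\lambda) \geq 2B_0\Big(\frac{4R}{5}\Big)^2
  = \frac{64}{25}\,n + O(\sqrt{n}) > 2n .
\]
It remains to check the hypothesis for $\lambda \geq 9 - c/\sqrt{n}$. If
$\lambda \geq 10$, then $\lambda - 6B_0 > \lambda - 3s > 1/2$. If
$\lambda \leq 10$, then (\ref{eq:gap}) and (\ref{eq:nine}) give
$\lambda - 6B_0 \geq (6c' - c/2)/\sqrt{n}$. For small $c$ and large $n$,
both bounds exceed $e^{-cn}$. $\Box$

\medskip

{\em Proof of theorem~\ref{thm:landau}:}
Here constants may depend on $\lambda$. We have $2J-1 \leq s < 2J+1$,
$R \asymp \sqrt{n}$, and $B_0 \to s/2$. So for large $n$ the second part of
proposition~\ref{prop:count} applies with a fixed $L$, and
$\ind(n,\lambda) \leq 2Jn + O(\sqrt{n})$. If $s > 2J-1$, the first part also
applies with a fixed $L$. If $s = 2J-1$, then by (\ref{eq:gap}),
\[
  \lambda/2 - (2J-1)B_0 = s(s/2 - B_0) \geq c'/\sqrt{n},
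\]
and the first part applies with $L = C\sqrt{\log n}$. $\Box$

\medskip

{\em Completion of the proof of theorem~\ref{thm:all}:}
For $\lambda \leq n^2$, lemma~\ref{lem:R} gives $\lambda R^2 \asymp ns$ and
$\lambda R \asymp \lambda^{3/4}\sqrt{n}$. Take $L = C\log n$, with $C$ so
large that $L \geq L_1(1 + \log\lambda)$. If $R < 4L$, then both $ns$ and
$\ind(n,\lambda)$ are $O(\lambda RL)$, by the first part of the theorem. If
$R \geq 4L$, each part of proposition~\ref{prop:count} applies with an
integer
\[
  J = \frac{\lambda}{4B_0} + O(1) = \frac{s}{2} + O\Big(1 + \frac{s}{R}\Big).
\]
Since $ns/R \asymp \lambda R$, we get
$\ind(n,\lambda) = ns + O(n + \lambda RL)$ in either case. $\Box$

\end{document}
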